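\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\newtheorem{fcor}[fthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gch}{gch}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sX}{\mathscr X}
\newcommand{\gn}{\mathfrak n}
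\newcommand{\gp}{\mathfrak p}
\newcommand{\gu}{\mathfrak u}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\tyA}{\mathsf A}
\newcommand{\tyAt}{\widetilde{\mathsf A}}
\newcommand{\Par}{\mathtt{Par}}
\newcommand{\hs}{\mathtt h}
\newcommand{\PP}{\mathbb P}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\RInd}{\mathbb R\mathrm{Ind}}

\title{The range of the Chen--Haiman vanishing for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato's vanishing theorem for the vector bundles attached to Catalan functions concerns the quiver with one loop. Orr and Shimozono conjectured an analogous vanishing on Lusztig's convolution diagrams of every quiver. We decide this conjecture for all connected quivers other than two orientations of $\mathsf D_4$: it holds if and only if the underlying graph is a path or a cycle. In particular, it fails for Dynkin quivers, and so does the positivity of quiver Kostka--Shoji polynomials. If matrix Schubert varieties are allowed as fibers, the classification has no exception. For paths and cycles, we also extend Kato's smooth compactification and its realization of Catalan functions, in every characteristic.
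\end{abstract}

\section*{Introduction}

Catalan functions \cite{Che10,Pan10,BMPS} are polynomial truncations of the Euler characteristics of line bundles on $G\times^B\gn(\Psi)$, where $G=\GL(n)$ and $\gn(\Psi)$ is a $B$-stable space of strictly upper triangular matrices. Blasiak, Morse, and Pun \cite{BMP} proved that they are Schur positive for dominant weights. Kato \cite{Kat23} realized them on a smooth compactification of $G\times^B\gn(\Psi)$, and deduced the vanishing of higher cohomology conjectured by Chen and Haiman.

A square matrix is a representation of the quiver with one loop. For a general quiver $Q$, the cotangent bundles of partial flag varieties are replaced by Lusztig's convolution diagrams. Orr and Shimozono \cite[\S2]{OS} conjectured that dominant weights have no higher cohomology on these diagrams, and hence that their quiver Kostka--Shoji polynomials have nonnegative coefficients. Besides Kato's theorem, the known cases include sufficiently dominant weights \cite{Pan10} and the diagrams of Finkelberg and Ionov for oriented cycles \cite{FI,Hu}. The purpose of this paper is to find the quivers to which Kato's theorem extends.

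We work over an algebraically closed field $\kk$ of any characteristic. Attach a vector space $V_i$ to each vertex of $Q$, and let $B=\prod_iB_i$ be a Borel subgroup of $G=\prod_i\GL(V_i)$. A \emph{Schubert datum} is a product $Y=\prod_aY_a$ of matrix Schubert varieties, one for each arrow. The spaces $\gn(\Psi)$ attached to the \emph{root ideals} of $Q$ are linear examples, and the \emph{parabolic} root ideals correspond to Lusztig's diagrams (\S\ref{ss:ideals}). We put $Z_\Psi:=G\times^B\gn(\Psi)$.

We say that $Q$ is of type $\tyA$ (resp.\ $\tyAt$) if its underlying graph is a path (resp.\ a cycle, possibly of length one or two). We call $Q$ \emph{exceptional} if it is one of the two quivers of type $\mathsf D_4$ whose central vertex is a sink or a source.

\begin{fthm}[$\doteq$ Theorems \ref{thm:van}, \ref{thm:nonvan}, and \ref{thm:class}]\label{f:main}
For a connected quiver $Q$, consider the following conditions.
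\begin{enumerate}
\item $Q$ is of type $\tyA$ or $\tyAt$.
\item $H^{>0}(G\times^BY,\cO(\la))=0$ for all Schubert data $Y$ and all dominant $\la$.
\item $H^{>0}(Z_\Psi,\cO(\la))=0$ for all root ideals $\Psi$ and all dominant $\la$.
\item $H^{>0}(Z_\Psi,\cO(\la))=0$ for all parabolic root ideals $\Psi$ and all dominant $\la$.
\end{enumerate}
Conditions {\rm(1)} and {\rm(2)} are equivalent. If $Q$ is not exceptional, then all four conditions are equivalent.
\end{fthm}

For $\kk=\mathbb C$, condition (4) is the Orr--Shimozono conjecture for $Q$. We do not know whether (3) and (4) hold for the two exceptional quivers.

The results of L\H{o}rincz and Weyman \cite{LW19} on the structure sheaves of diagrams with a single subrepresentation might suggest that the dividing line runs between tame and wild quivers. Theorem \ref{f:main} shows otherwise: the conjecture fails for the other orientations of $\mathsf D_4$, and for every orientation of every larger Dynkin or Euclidean graph of type $\mathsf D$ or $\mathsf E$. For trees, the failure is visible in the quiver Catalan functions $H(\Psi;\la)$ defined in \eqref{eq:cat}.

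\begin{fcor}[$\doteq$ Corollary \ref{cor:neg}]
Let $Q$ be a tree that is neither exceptional nor of type $\tyA$. Then some quiver Kostka--Shoji polynomial of $Q$ with dominant weight has a negative coefficient.
\end{fcor}

In types $\tyA$ and $\tyAt$, all three parts of the main theorem of \cite{Kat23} extend. Let $\mathbb T$ be the torus that rescales the arrows, and let $\Par$ be the set of dominant weights with nonnegative entries.

\begin{fthm}[$\doteq$ Proposition \ref{prop:X} and Theorem \ref{thm:X}]\label{f:X}
Let $\Psi$ be a root ideal of a quiver of type $\tyA$ or $\tyAt$. There is a smooth projective $(G\times\mathbb T)$-variety $\sX_\Psi$ such that:
\begin{enumerate}
\item $Z_\Psi$ is a $(G\times\mathbb T)$-stable open subset of $\sX_\Psi$.
\item For $\la\in\Par$, the bundle $\cO(\la)$ extends to $\sX_\Psi$ with
\[
H^{>0}(\sX_\Psi,\cO(\la))=0,\qquad \gch H^0(\sX_\Psi,\cO(\la))^\vee=H(\Psi;\la).
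\]
\item The complement of $Z_\Psi$ is the support of an effective Cartier divisor $\partial$ with $H^{>0}(\sX_\Psi,\cO(\la+m\partial))=0$ for $\la\in\Par$ and $m\ge0$.
\end{enumerate}
\end{fthm}

All our counterexamples come from one configuration. Two arrows at a vertex, suitably placed, force the flag at that vertex to move in a product of seven projective lines. A third arrow then cuts out a curve whose structure sheaf has Euler characteristic $-7$. The closest earlier examples are Hodges' counterexamples to the Reiner--Shimozono conjecture \cite{Hod26}, whose compositions rise and fall in the same way as the conditions in Lemma \ref{lem:lines}, and the null-cones studied by Vilonen and Xue \cite{VX}.

The vanishing is deduced from the theory of excellent filtrations of Polo, van der Kallen, and Mathieu. Its main step, Proposition \ref{prop:arrow}, is closely related to the filtrations that Feigin, Khoroshkin, and Makedonskyi \cite{FKM} found for linear spaces of staircase matrices.

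Section 1 sets up notation and quotes the results on $B$-modules that we use. Section 2 proves the vanishing, and Section 3 treats $\sX_\Psi$. Section 4, which is independent of Sections 2 and 3, constructs the counterexamples. Section 5 completes the classification and disproves positivity.

\section{Preliminaries}

A quiver $Q$ has a finite vertex set $I$ and finitely many arrows $a\colon s(a)\to t(a)$. Loops and multiple arrows are allowed. Our general references are \cite{Jan03,BK05}.

\subsection{Groups and weights}

Let $V=\bigoplus_{i\in I}V_i$ be a finite-dimensional graded space with an ordered basis of each $V_i$. Let $B_i\subset\GL(V_i)$ be the upper triangular subgroup, and set
\[
G:=\prod_i\GL(V_i),\quad B:=\prod_iB_i,\quad R_a:=\Hom(V_{s(a)},V_{t(a)}),\quad R:=\bigoplus_aR_a.
\]
A weight is dominant if it is weakly decreasing at each vertex. We write $\cO(\la)$ for the line bundle on $G/B$ with fiber $\kk_{-\la}$ at the base point, and also for its pullbacks. For dominant $\la$, the module $\nabla(\la):=H^0(G/B,\cO(\la))$ is dual to the Weyl module $V(\la)$, whose character is denoted by $s_\la$. A \emph{good filtration} is one whose successive quotients have the form $\nabla(\la)$.

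\subsection{Root ideals and Schubert data}\label{ss:ideals}

\begin{defn}
A \emph{matrix Schubert variety} in $R_a$ is a closed irreducible subvariety stable under left multiplication by $B_{t(a)}$ and right multiplication by $B_{s(a)}$. A \emph{Schubert datum} is a product $Y=\prod_aY_a\subset R$ of such varieties.
\end{defn}

A word $i_1\cdots i_r$ in $I$ defines a space $V$ with basis $v_1,\dots,v_r$, where $v_p\in V_{i_p}$. Put
\[
\Delta^+:=\{(a,q,p)\mid q<p,\ i_p=s(a),\ i_q=t(a)\}.
\]
The triple $(a,q,p)$ labels the matrix unit in $R_a$ that sends $v_p$ to $v_q$.

\begin{defn}
A subset $\Psi\subset\Delta^+$ is a \emph{root ideal} if, together with $(a,q,p)$, it contains every $(a,q',p')\in\Delta^+$ with $q'\le q$ and $p'\ge p$. The span of the matrix units labeled by $\Psi$ is denoted by $\gn(\Psi)$.
\end{defn}

The space $\gn(\Psi)$ is a Schubert datum. Let $\hs_a(p)$ be the largest $q$ such that $(a,q,p')\in\Psi$ for some $p'\le p$, or $0$ if there is none. Then $\hs_a$ is weakly increasing, $\hs_a(p)<p$, and
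\[
\gn(\Psi)=\{x\in R\mid x_a\langle v_1,\dots,v_p\rangle\subset\langle v_1,\dots,v_{\hs_a(p)}\rangle\text{ for all }a,p\}.
\]
Here $x_a$ is extended by zero to $V$.

Let $\gch$ denote the character in which a variable $q_a$ records the polynomial degree in $x_a$, and let $\vee$ denote the degreewise dual. We define
\begin{equation}\label{eq:cat}
\sum_j(-1)^j\gch H^j(Z_\Psi,\cO(\la))^\vee=\sum_\mu K^\Psi_{\mu\la}s_\mu,
\qquad H(\Psi;\la):=\sum_{\mu\in\Par}K^\Psi_{\mu\la}s_\mu.
\end{equation}

A \emph{block word} $i_1^{(n_1)}\cdots i_l^{(n_l)}$ is a word divided into blocks of equal letters; we abbreviate $i^{(1)}$ to $i$. The elements of $\Delta^+$ that join different blocks form a root ideal $\Psi$, which we call \emph{parabolic}. The blocks also define a parabolic subgroup $P\supset B$ that stabilizes $\gn(\Psi)$. Lusztig's diagram $G\times^P\gn(\Psi)$ consists of the pairs $(F_\bullet,x)$, where
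\[
0=F_0\subset F_1\subset\dots\subset F_l=V
\]
is a graded flag, $F_p/F_{p-1}$ has dimension $n_p$ and is concentrated at $i_p$, and $x\in R$ satisfies $x_aF_p\subset F_{p-1}$ for all $a,p$. The variety $Z_\Psi$ is a $P/B$-bundle over it. The two varieties thus give the same cohomology for characters $\la$ of $P$. For parabolic $\Psi$, the $K^\Psi_{\mu\la}$ are the quiver Kostka--Shoji polynomials of \cite{OS}, up to the conventions on duals.

\begin{rem}\label{rem:red}
\textbf{(1)} Dualizing $V$ and reversing the word identifies these varieties with those of the opposite quiver, and preserves dominance.
\textbf{(2)} A word for a subquiver of $Q$ is also a word for $Q$. The cohomology for the subquiver is the part of degree zero in the remaining arrows. Hence a failure of Theorem \ref{f:main}(4) passes from a subquiver to $Q$.
\end{rem}

\subsection{Excellent filtrations}

Write a weight as $\nu=w\la$, with $\la$ dominant and $w$ of minimal length. Put $\sP_\nu:=H^0(\overline{BwB}/B,\cO(\la))$. It is dual to the Demazure module $D_\nu\subset V(\la)$, the $B$-submodule generated by a vector of weight $\nu$. Let $\sQ_\nu\subset\sP_\nu$ be the submodule of sections that vanish on all smaller Schubert varieties. A $B$-module is \emph{excellent} if it is filtered by modules $\sP_\nu$. Infinite filtrations are increasing and exhaustive. Note that $\sP_0=\sQ_0=\kk$.

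The following results are usually stated for simply connected semisimple groups. They pass to $G$ by decomposing modules under the center.

\begin{thm}[\cite{Pol89,vdK89,Mat90}; see also \cite{vdK93}]\label{thm:exc}
The following hold.
\begin{enumerate}
\item $H^{>0}(B,\sP_\nu\otimes\sQ_{\nu'})=0$ for all $\nu,\nu'$, and each $\sP_\nu$ is filtered by modules $\sQ_{\nu'}$.
\item If $M$ is excellent and $\la$ is dominant, then $M\otimes\kk_{-\la}$ is excellent.
\item If $M$ is excellent and $P\supset B$ is parabolic, then $\RInd_B^PM$ is an excellent module placed in degree zero. The module $\sP_{w\la}$ is obtained from $\kk_{-\la}$ by a sequence of such inductions.
\item The $(B\times B)$-module $\kk[B]$ is filtered by the modules $\sP_\nu\boxtimes\sQ_{-\nu}$.
\end{enumerate}
\end{thm}

Assertion (4) is van der Kallen's filtration; a geometric proof is given in \cite{BP00}.

\begin{cor}\label{cor:good}
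If $M$ is excellent and $E$ is a $G$-module with a good filtration, then $M\otimes E$ is excellent.
\end{cor}

\begin{proof}
The module $E$ is excellent, and hence so is $\kk_{-\la}\otimes E$. By the tensor identity, the inductions in Theorem \ref{thm:exc}(3) turn it into $\sP_{w\la}\otimes E$.
\end{proof}

\section{The vanishing theorem for paths and cycles}

We first treat a single arrow. Let $U$ and $W$ be vector spaces with complete flags $U_\bullet$ and $W_\bullet$, and let $B_U$ and $B_W$ be the stabilizers of these flags.

\begin{prop}\label{prop:arrow}
Let $Y\subset\Hom(U,W)$ be a matrix Schubert variety. For every excellent $B_U$-module $M$, the complex
\[
\Phi_Y(M):=\RG(B_U,M\otimes\kk[Y])
\]
is an excellent $B_W$-module placed in degree zero. The same holds with the roles of $B_U$ and $B_W$ exchanged.
\end{prop}

\begin{proof}
The last assertion follows from the first by transposition. Put $n:=\dim U$. The variety $Y$ is the closure of the orbit of a partial permutation matrix $y$, say of rank $d$.

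\smallskip\noindent\emph{The smallest variety of rank $d$.}
Let $Y_d$ be the space of maps that kill $U_{n-d}$ and send $U_{n-d+j}$ into $W_j$ for $1\le j\le d$. With $E_l:=U/U_{n-l}$, we have $\kk[Y_d]\cong\bigotimes_{l=1}^d\Sym E_l$ as a $B_U$-module. Let $P_l$ be the parabolic subgroup generated by $B_U$ and the copy of $\GL(l)$ on the last $l$ coordinates. It acts on $E_j$ for $j\ge l$, so that
\[
\bigotimes_{j\ge l}\Sym^{m_j}E_j\cong\Ind_{B_U}^{P_l}\Bigl(E_1^{\otimes m_l}\otimes\bigotimes_{j>l}\Sym^{m_j}E_j\Bigr).
\]
We have $E_1=\kk_{-\la}$ for the dominant weight $\la=(0,\dots,0,-1)$. By Theorem \ref{thm:exc}(2)(3) and downward induction on $l$, the $B_U$-module $\kk[Y_d]$ is excellent. By Theorem \ref{thm:exc}(1), $\Phi_{Y_d}(M)$ is concentrated in degree zero.

It remains to compute $\Phi_{Y_d}(\sP_\nu)=\Hom_{B_U}(D_\nu,\kk[Y_d])$. We identify $Y_d$ with the monoid of upper triangular $d\times d$ matrices. The groups $B_U$ and $B_W$ act through its group of units $B(d)$, by means of their actions on $E_d$ and $W_d$. Evaluation at the identity matrix gives $\Phi_{Y_d}(\sP_\nu)\cong\overline D^{\,*}$, where $\overline D$ is the largest quotient of $D_\nu$ that is a polynomial representation of $B(d)$.

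Since $D_\nu$ is generated in weight $\nu$, we have $\overline D=0$ unless $\nu=(0^{n-d},\alpha)$ with $\alpha\in\mathbb Z_{\ge0}^d$. In that case, $D_\nu$ lies in $\mathbb W(U)$ for a Weyl functor $\mathbb W$. The map $\mathbb W(U)\to\mathbb W(E_d)$ sends $D_\nu$ onto $D_\alpha$. Each weight of its kernel involves one of the first $n-d$ coordinates, and so does not occur in $\overline D$. Hence $\overline D=D_\alpha$. The inclusion $\mathbb W(W_d)\subset\mathbb W(W)$ identifies $D_\alpha$ with $D_{(\alpha,0,\dots,0)}$ as a $B_W$-module. Thus $\Phi_{Y_d}(\sP_\nu)=\sP_{(\alpha,0,\dots,0)}$, which proves the assertion for $Y_d$.

\smallskip\noindent\emph{Enlarging the variety.}
Let $P$ be a minimal parabolic subgroup of $\GL(W)$ or $\GL(U)$, and let $B'\subset P$ be the corresponding one of $B_W$ and $B_U$. We claim that
\begin{equation}\label{eq:ind}
\RInd_{B'}^P\kk[Y]\cong\kk[P\cdot Y].
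\end{equation}
Following \cite{Ful92}, consider the map $\GL(U\oplus W)\to\Hom(U,W)$ that extracts a corner block. It is smooth and surjective, and the preimage of $Y$ is the closure of a double coset for a pair of Borel subgroups. The base change of $f\colon P\times^{B'}Y\to P\cdot Y$ is therefore a pullback of the corresponding map for a Schubert variety. The derived direct image of the structure sheaf under the latter is the structure sheaf \cite[Chapter 3]{BK05}. By faithful flatness, $\mathbb Rf_*\cO\cong\cO$, which gives \eqref{eq:ind}.

By \eqref{eq:ind}, Frobenius reciprocity, and the tensor identity, we have
\[
\Phi_{P\cdot Y}(M)\cong
\begin{cases}
\RInd_{B_W}^P\Phi_Y(M)&(P\subset\GL(W)),\\
\Phi_Y(\RInd_{B_U}^PM)&(P\subset\GL(U)).
\end{cases}
\]
By Theorem \ref{thm:exc}(3), the assertion passes from $Y$ to $P\cdot Y$.

\smallskip\noindent\emph{Reduction to $Y_d$.}
If $Y\ne Y_d$, then $y$ has a zero row just above a nonzero row, a zero column just to the right of a nonzero column, or two adjacent rows whose nonzero entries are in antidiagonal position. Let $y'$ be obtained by exchanging these two rows or columns, and let $P$ be the corresponding minimal parabolic subgroup. In each case, the negative root subgroup of $P$ moves $y$ within its $(B_W\times B_U)$-orbit. Hence $Y=P\cdot\overline{B_Wy'B_U}$. Each exchange moves a nonzero row up, moves a nonzero column to the right, or removes an inversion. The process thus ends at $Y_d$.
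\end{proof}

\begin{thm}\label{thm:van}
Let $Q$ be of type $\tyA$ or $\tyAt$, let $Y$ be a Schubert datum, and let $\la$ be dominant. For every $G$-module $E$ with a good filtration, we have
\begin{equation}\label{eq:van}
H^{>0}(B,\kk[Y]\otimes\kk_{-\la}\otimes E)=0.
\end{equation}
Moreover, $H^{>0}(G\times^BY,\cO(\la))=0$, and $H^0(G\times^BY,\cO(\la))$ has a good filtration.
\end{thm}

\begin{proof}
For \eqref{eq:van}, we may assume that $E=\nabla(\mu)$. Then $\kk_{-\la}\otimes E$ is an external product of $B_i$-modules $L_i$. Tensoring with $L_i$ preserves excellent modules, by Theorem \ref{thm:exc}(2) and Corollary \ref{cor:good}. Put $K:=\kk[Y]\otimes\bigotimes_iL_i$.

Suppose that $Q$ is a path with vertices $1,\dots,m$, and let $a_i$ be the arrow between $i$ and $i+1$. We claim that
\begin{equation}\label{eq:ends}
H^{>0}(B,\sP_\nu\otimes K\otimes\sQ_{\nu'})=0
\end{equation}
for every $B_1$-module $\sP_\nu$ and every $B_m$-module $\sQ_{\nu'}$. By Proposition \ref{prop:arrow}, the recursion
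\[
M_1:=\sP_\nu\otimes L_1,\qquad M_{i+1}:=\RG(B_i,M_i\otimes\kk[Y_{a_i}])\otimes L_{i+1}
\]
defines excellent modules, whatever the direction of $a_i$. Taking the cohomology of $B_1,\dots,B_{m-1}$ in turn, we identify the left-hand side of \eqref{eq:ends} with $H^{>0}(B_m,M_m\otimes\sQ_{\nu'})$. This vanishes by Theorem \ref{thm:exc}(1). The case $\nu=\nu'=0$ is \eqref{eq:van}.

Suppose that $Q$ is a cycle. Cutting it at a vertex $1$, we obtain a path whose ends are two copies of that vertex. We place $L_1$ at the first copy and the trivial module at the second. Then $K$ becomes a module over $\widetilde B:=B\times B_1$, which contains $B$ diagonally. As $\widetilde B/B\cong B_1$ is affine, we have
\[
H^\bullet(B,K)\cong H^\bullet(\widetilde B,K\otimes\kk[B_1]).
\]
Now \eqref{eq:van} follows from Theorem \ref{thm:exc}(4) and \eqref{eq:ends}.

The choice $E=\kk[G]$ is allowed by \cite[II.4.20]{Jan03}, and gives the vanishing on $G\times^BY$. Consequently, \eqref{eq:van} reads $H^{>0}(G,H^0(G\times^BY,\cO(\la))\otimes E)=0$. We conclude by applying the criterion \cite[II.4.16]{Jan03} to each graded piece.
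\end{proof}

\section{Construction and properties of the variety $\sX_\Psi$}

Fix a word $i_1\cdots i_r$ and a root ideal $\Psi$. The construction below is a flagged version of the framed quiver moduli of \cite{Rei08}. For an $I$-graded space $W$, put
\[
J(W)_i:=\bigoplus_\gamma W_{t(\gamma)},
\]
where $\gamma$ runs over the paths that start at $i$. Separating the trivial path and sorting the others by their first arrow, we obtain isomorphisms
\begin{equation}\label{eq:J}
(\epsilon,(z_a)_a)\colon J(W)_i\xrightarrow{\ \sim\ }W_i\oplus\bigoplus_{s(a)=i}J(W)_{t(a)}.
\end{equation}
For $W\supset V$, let $\sX(W)$ be the variety of chains of graded subspaces
\[
0=M_0\subset M_1\subset\dots\subset M_r\subset J(W)
\]
such that $M_p/M_{p-1}$ is a line at the vertex $i_p$ and $z_aM_p\subset M_{\hs_a(p)}$ for all $a,p$. We set
\[
\sX_\Psi:=\sX(V),\qquad\cO(\la):=\bigotimes_p(M_p/M_{p-1})^{\otimes(-\la_p)}.
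\]
The group $G$ acts on $J(V)$, and $\mathbb T$ rescales the summand of a path by the product of the coordinates attached to its arrows. These actions induce one on $\sX_\Psi$.

\begin{prop}\label{prop:X}
For every quiver, $\sX(W)$ is an iterated projective-space bundle. The variety $\sX_\Psi$ contains $Z_\Psi$ as the complement of a $(G\times\mathbb T)$-stable effective Cartier divisor $\partial$ with $\cO(\partial)\cong\cO(1,\dots,1)$.
\end{prop}

\begin{proof}
Suppose that $M_1,\dots,M_{p-1}$ are given, and put $i:=i_p$. By \eqref{eq:J} and the monotonicity of the $\hs_a$, the choice of $M_p$ is that of a line in
\[
\Bigl(W_i\oplus\bigoplus_{s(a)=i}(M_{\hs_a(p)})_{t(a)}\Bigr)\Big/(M_{p-1})_i.
\]
These spaces form a vector bundle of positive rank. This proves the first assertion.

A pair $(x,f)\in\gn(\Psi)\times\Hom_I(V,W)$ defines a map $V\to J(W)$ by $v\mapsto(fx_\gamma v)_\gamma$, because $x$ is nilpotent. This map intertwines $x_a$ with $z_a$. Let $\mathcal U$ be the open set of pairs for which it is injective. Conversely, a chain $M_\bullet$ with an adapted homogeneous basis $g\colon V\xrightarrow{\sim}M_r$ gives the pair $(g^{-1}zg,\epsilon g)$. Hence $\mathcal U\to\sX(W)$ is a principal $B$-bundle. For $W=V$, the pairs with $f$ invertible give $Z_\Psi$, compatibly with $\cO(\la)$. We take for $\partial$ the divisor of $\det(\epsilon\colon M_r\to V)$.
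\end{proof}

\begin{thm}\label{thm:X}
Let $Q$ be of type $\tyA$ or $\tyAt$. For $\la\in\Par$ and $m\ge0$, we have $H^{>0}(\sX_\Psi,\cO(\la+m\partial))=0$ and $\gch H^0(\sX_\Psi,\cO(\la))^\vee=H(\Psi;\la)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:X}, we may assume that $m=0$. Fix $j\ge0$, and take $W=V\oplus W'$ with all $\dim W_i'\ge j+1$. The set $\mathcal U$ contains every pair with $f$ injective, so its complement has codimension at least $j+2$. Therefore
\begin{equation}\label{eq:W}
H^j(\sX(W),\cO(\la))\cong H^j\bigl(B,\kk[\gn(\Psi)]\otimes\kk_{-\la}\otimes\kk[\Hom_I(V,W)]\bigr).
\end{equation}

We remove $W'$ by the weight argument of \cite{Tel00}. Let $\mathbb G_m$ act with weight $0$ on $V\subset W$ and weight $1$ on $W'$, and stratify $\sX(W)$ by the Bia{\l}ynicki-Birula cells for $t\to0$. Since $\la$ has nonnegative entries, $\cO(\la)$ has weight at most $0$ at every fixed point. Let $\Sigma$ be a cell of positive codimension, with normal bundle $\mathcal N$. The only nonzero local cohomology sheaf of $\cO(\la)$ along $\Sigma$ is filtered by the bundles
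\[
\cO(\la)\otimes\det\mathcal N\otimes(\Sym^k\mathcal N^*)^*\qquad(k\ge0).
\]
They have negative weights along the fixed locus of $\Sigma$. The cell is affine over this locus, and its functions have weights at most $0$. Hence $\Sigma$ contributes nothing in weight zero. The open cell is the total space of the bundle $\Hom_I(M_r,W')$ over $\sX_\Psi$. Taking the parts of weight zero in \eqref{eq:W}, we obtain
\[
H^j(\sX_\Psi,\cO(\la))\cong H^j\bigl(B,\kk[\gn(\Psi)]\otimes\kk_{-\la}\otimes\kk[\End_IV]\bigr).
\]

The Cauchy filtration of $\kk[\End_IV]$ has the quotients $\nabla(-w_0\mu)\boxtimes\nabla(\mu)$ for $\mu\in\Par$, where $w_0$ is the longest element of the Weyl group. Theorem \ref{thm:van} thus gives the vanishing for $j>0$. For $j=0$, we obtain $(H^0(Z_\Psi,\cO(\la))\otimes\kk[\End_IV])^G$. Both factors have good filtrations, and $(\nabla(\mu')\otimes\nabla(-w_0\mu))^G$ has dimension $\delta_{\mu\mu'}$. The character formula now follows from \eqref{eq:cat}.
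\end{proof}

\section{Nonvanishing for the other quivers}

\begin{thm}\label{thm:nonvan}
Let $Q$ be a connected quiver that is neither exceptional nor of type $\tyA$ or $\tyAt$. Then $H^{>0}(Z_\Psi,\cO(\la))\ne0$ for some parabolic root ideal $\Psi$ and some dominant $\la$. If $Q$ is not a tree, we can take $\la=0$.
\end{thm}

The proof is given in \S\ref{ss:tree} for trees and in \S\ref{ss:cycle} for the other quivers.

\subsection{A criterion}

Let $B\subset P\subset P'\subset G$ be parabolic subgroups, and let $N_a\subset R_a$ be $P$-stable subspaces. We single out an arrow $b$, and put
\[
\cZ:=G\times^P\bigoplus_aN_a,\qquad\cZ^\flat:=G\times^P\bigoplus_{a\ne b}N_a,\qquad R^\flat:=\bigoplus_{a\ne b}R_a.
\]
Let $\xi$ be the vector bundle on $\cZ^\flat$ associated with $(R_b/N_b)^*$, and let $\pi\colon\cZ^\flat\to R^\flat\times G/P'$ be the natural projective morphism.

\begin{lem}\label{lem:crit}
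Let $C$ be a connected component of a fiber $\pi^{-1}(x,y)$, with its reduced structure. Suppose that
\[
H^d\bigl(C,\textstyle\bigwedge^t\xi\bigr)\ne0\qquad\text{for some }t<d:=\dim C.
\]
Then $H^{>0}(\cZ,\cO(\la))\ne0$ for some dominant character $\la$ of $P'$, and we can take $\la=0$ if $P'=G$. The same holds for the preimage in $\cZ$ of every affine open neighborhood of $x\in R^\flat$.
\end{lem}

\begin{proof}
The infinitesimal neighborhoods of $C$ have dimension $d$, so the restriction maps between their $d$-th cohomology groups are surjective. By the theorem on formal functions, $\mathbb R^d\pi_*\bigwedge^t\xi$ is nonzero at $(x,y)$. Choose $\la$ so ample on $G/P'$ that all the sheaves $\mathbb R^j\pi_*\bigwedge^t\xi\otimes\cO(\la)$ are acyclic and globally generated. Then $H^d(\cZ^\flat,\bigwedge^t\xi\otimes\cO(\la))\neq0$, and this remains true over any affine neighborhood of $x$.

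The subvariety $\cZ\subset\cZ^\flat\times R_b$ is the zero locus of a regular section of $\xi^*$, which vanishes identically on $\cZ^\flat\times\{0\}$. Its Koszul complex gives
\[
\RG(\cZ,\cO(\la))\otimes^{\mathbb L}_{\kk[R_b]}\kk\cong\bigoplus_k\RG\bigl(\cZ^\flat,\textstyle\bigwedge^k\xi\otimes\cO(\la)\bigr)[k].
\]
The right-hand side has cohomology in degree $d-t>0$. This is impossible if $H^{>0}(\cZ,\cO(\la))=0$. The same argument applies over a neighborhood of $x$.
\end{proof}

\subsection{A product of projective lines}

Let $S=S_1\oplus\dots\oplus S_7$ be a direct sum of planes. We put
\[
C_0:=\prod_{j=1}^7\PP(S_j),\qquad C:=C_0\times\Gr(2,6).
\]
Let $\cL=\ell_1\oplus\dots\oplus\ell_7\subset S$ be the sum of the tautological lines, and let $\cR$ be the tautological bundle of rank two. Note that $(S/\cL)^*\cong\cL$. The variety $C$ has dimension $15$. The bundle $\xi_0:=\cL\otimes\cR$ has rank $14$, and
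\begin{equation}\label{eq:det}
\det\xi_0\cong\cO(-2,\dots,-2)\boxtimes\cO(-7)\cong\omega_C\otimes\cO_{\Gr}(-1).
\end{equation}
By Serre duality, $H^{15}(C,\bigwedge^{14}\xi_0)\ne0$. Hence Lemma \ref{lem:crit} applies under the following condition.
\begin{itemize}
\item[$(\star)$] $C$ is a connected component of a fiber of $\pi$, and $\xi_0$ is a direct summand of $\xi|_C$.
\end{itemize}

We write $S_{\le k}:=S_1\oplus\dots\oplus S_k$ and $S_{>k}:=S_{k+1}\oplus\dots\oplus S_7$.

\begin{lem}\label{lem:lines}
The complete flags $L_\bullet$ of $S$ that satisfy
\begin{equation}\label{eq:two}
L_k\subset S_{\le k},\qquad S_{>k}\subset L_{14-k}\qquad(0\le k\le7)
\end{equation}
are exactly the flags
\begin{equation}\label{eq:flags}
L_k=\ell_1\oplus\dots\oplus\ell_k,\qquad L_{14-k}=L_k\oplus S_{>k}\qquad(0\le k\le7)
\end{equation}
with $(\ell_1,\dots,\ell_7)\in C_0$.
\end{lem}

\begin{proof}
Assume \eqref{eq:two}. A dimension count gives $L_{14-k}=L_k\oplus S_{>k}$. For $1\le k\le7$, it follows that
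\[
L_k\subset S_{\le k}\cap L_{15-k}=S_{\le k}\cap(L_{k-1}\oplus S_{>k-1})=L_{k-1}\oplus S_k.
\]
Thus $L_k=L_{k-1}\oplus\ell_k$ for a line $\ell_k\subset S_k$. The converse is clear.
\end{proof}

\subsection{Trees}\label{ss:tree}

We first realize $C_0$ as a fiber for two quivers $Q'$. In both cases, the block word is a concatenation $\mathbf u\mathbf u'$. We write $F^v\subset V_v$ for the component at $v$ of the subspace reached at the end of $\mathbf u$.

\smallskip\noindent\emph{{\rm(a)} The quiver $1\to0\to2$.} Take
\[
\mathbf u=(2^{(2)}\,0)^7,\qquad\mathbf u'=(0\,1^{(2)})^7,
\]
and let $G/P'$ record the flags at the vertices $1$ and $2$. Consider the point at which $V_0=V_1=V_2=S$, both arrows are the identity, and the two recorded flags are $(S_{>k})_k$ and $(S_{\le k})_k$, respectively. The conditions on the flag of $V_0$ are \eqref{eq:two}. The fiber is therefore $C_0$, with $F^0=\cL$.

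\smallskip\noindent\emph{{\rm(b)} The quiver with arrows $x_i\colon i\to0$ for $i=1,2,3$.} Take
\[
\mathbf u=(0^{(3)}\,3^{(2)}\,1\,2)^7,\qquad\mathbf u'=(0\,3^{(2)}\,1\,2)^7,
\]
and let $G/P'$ record the flag at the vertex $3$. Consider the point at which
\begin{gather*}
V_1=V_2=S,\qquad V_0=V_3=S\oplus S,\\
x_1(v)=(v,0),\qquad x_2(v)=(v,v),\qquad x_3=\mathrm{id},
\end{gather*}
and the flag of $V_3$ consists of the spaces $0\oplus S_{\le k}$ and $S_{>k}\oplus S$. A point of the fiber consists of complete flags $L_\bullet$ of $V_1$ and $L'_\bullet$ of $V_2$, and of subspaces $H_1\subset\dots\subset H_{14}$ of $V_0$.

For $k\le7$, the space $H_k$ has dimension $3k$ and must contain $x_1L_k$, $x_2L'_k$, and $0\oplus S_{\le k}$. Equivalently, $H_k=L_k\oplus S_{\le k}$ and $L'_k=L_k\subset S_{\le k}$. For $k<7$, the space $H_{14-k}$ has dimension $28-k$ and must contain $x_1L_{14-k}$, $x_2L'_{14-k}$, and $S_{>k}\oplus S$. Equivalently, $H_{14-k}=L_{14-k}\oplus S$ and $L'_{14-k}=L_{14-k}\supset S_{>k}$. By Lemma \ref{lem:lines}, the fiber is again $C_0$, with $F^1=\cL$ and $V_0/F^0=S/\cL$.

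\begin{rem}\label{rem:generic}
In both cases, the chosen point has a dense $G$-orbit. In (a), the orbit is defined by the invertibility of the arrows and the transversality of the two flags. In (b), for a general point, $x_3$ is invertible, and the images of $x_1$, $x_2$, and the middle member of the recorded flag are pairwise complementary. This gives the displayed form of the arrows. The two halves of the recorded flag then induce two flags of $S$, which are transversal in general.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:nonvan} for trees]
Choose a vertex $0$ of valence at least three. Suppose that it is neither a sink nor a source. Then $Q$ contains the quiver $Q'$ of (a), together with a further arrow $b$ at $v=0$. Otherwise, we may assume that $0$ is a sink by Remark \ref{rem:red}(1). As $Q$ is not exceptional, it contains the quiver $Q'$ of (b), together with a further arrow $b$. After renumbering, $b$ either ends at $v=0$ or is incident to $v=1$.

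In all cases, the other end $e$ of $b$ lies outside $Q'$. By Remark \ref{rem:red}(2), we may assume that $Q$ consists of $Q'$, $b$, and $e$. We use the block word
\[
\mathbf u\,e^{(2)}\,\mathbf u'\,e^{(4)}\quad\text{if }b\colon e\to v,\qquad
e^{(4)}\,\mathbf u\,e^{(2)}\,\mathbf u'\quad\text{if }b\colon v\to e,
\]
and record no flag at $e$ in $G/P'$. The fiber of $\pi$ is then $C$. In the first case, $\xi|_C=\cR\otimes(V_v/F^v)^*$. In the second case, $\xi|_C=F^v\otimes\cR$, where we identify $\Gr(4,V_e)$ with $\Gr(2,V_e^*)$. In each of the cases that occur, this bundle is isomorphic to $\xi_0$. Thus $(\star)$ holds.
\end{proof}

\subsection{Quivers with a cycle}\label{ss:cycle}

\begin{proof}[Proof of Theorem \ref{thm:nonvan} for the other quivers]
Let $Q'\subset Q$ be a subquiver of type $\tyAt$. Since $Q$ is connected and $Q\ne Q'$, some arrow $b$ outside $Q'$ has an end on $Q'$. By Remark \ref{rem:red}, we may assume that $t(b)\in Q'$ and that $Q$ is the union of $Q'$ and $b$.

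Order the vertices $c_1,\dots,c_m$ of $Q'$ so that each arrow of $Q'$, except possibly one arrow $a_0$, goes from a later vertex to an earlier one. Put $\mathbf c^{(n)}:=c_1^{(n)}\cdots c_m^{(n)}$ and $\mathbf c:=\mathbf c^{(1)}$. We use the block word
\begin{align}
&\mathbf c^7\,e^{(2)}\,\mathbf c^7\,e^{(4)}&&\text{if }e:=s(b)\notin Q',\label{eq:hair}\\
&\mathbf c^7\,\mathbf c^{(2)}\,\mathbf c^7\,\mathbf c^{(4)}&&\text{if }s(b)\in Q'.\label{eq:chord}
\end{align}

\smallskip\noindent\emph{Contraction of the cycle.}
Cohomology commutes with localization. We may therefore restrict to the open subset on which the arrows of $Q'$ other than $a_0$ are invertible. These arrows identify the spaces $V_{c_j}$ together with their flags. The open subset is thus the product of $m-1$ general linear groups and a variety $\cZ$ for the quiver obtained by contracting $Q'$ to one vertex $0$ with the loop $a_0$.

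Let $\gp\subset\End V_0$ be the stabilizer of the flag, and let $\gu$ be its nilradical. For $\cZ$, we have $N_{a_0}\in\{\gu,\gp\}$. In case \eqref{eq:chord}, the arrow $b$ becomes a second loop, and $N_b\in\{\gu,\gp\}$. We have to show that $H^{>0}(\cZ,\cO)\ne0$.

\smallskip\noindent\emph{Deformation of the loop.}
Let $\mathfrak r\subset\gp$ be the space of elements that act by a scalar on each subquotient of the flag. If $N_{a_0}=\gu$, let $\widetilde\cZ$ be obtained from $\cZ$ by replacing $N_{a_0}$ with $\mathfrak r$. The scalars define a flat morphism $\widetilde\cZ\to\mathfrak r/\gu$ whose zero fiber is $\cZ$. Hence
\[
\RG(\cZ,\cO)\cong\RG(\widetilde\cZ,\cO)\otimes^{\mathbb L}_{\kk[\mathfrak r/\gu]}\kk.
\]
By the graded Nakayama lemma, the highest nonzero cohomology groups of $\cZ$ and $\widetilde\cZ$ occur in the same degree. We may thus assume that $\mathfrak r\subset N_{a_0}\subset\gp$.

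\smallskip\noindent\emph{The fiber.}
Take $P'=G$, and let $E$ be a six-dimensional space. In case \eqref{eq:hair}, put $V_0=S$ and $V_e=E$. In case \eqref{eq:chord}, put $V_0=S\oplus E$. Let $x_{a_0}$ be semisimple, with eigenspaces $S_1,\dots,S_7$ and, in the second case, $E$.

The fiber of $\pi$ over $x_{a_0}$ consists of $x_{a_0}$-stable flags. Such flags are compatible with the eigenspace decomposition, and the dimensions of their components are locally constant. In case \eqref{eq:hair}, the flags \eqref{eq:flags}, together with the planes $\cR\subset E$, therefore form a connected component $C$ of the fiber. On it, we have $\xi=\cR\otimes(S/\cL)^*\cong\xi_0$.

In case \eqref{eq:chord}, we use the flags
\[
L_1\subset\dots\subset L_7\subset L_7\oplus\cR\subset L_8\oplus\cR\subset\dots\subset S\oplus\cR\subset S\oplus E,
\]
with $L_\bullet$ as in \eqref{eq:flags}. The element $x_{a_0}$ acts by a scalar on each subquotient, so these flags form a connected component $C$ of the fiber. The bundle $\xi^*|_C$ splits according to the pairs of eigenspaces. For both values of $N_b$, a map $E\to S$ satisfies the condition imposed on $x_b$ if and only if it sends $\cR$ into $L_7$. Hence $\Hom(\cR,S/\cL)\cong\xi_0^*$ is a direct summand of $\xi^*|_C$. Thus $(\star)$ holds in both cases.
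\end{proof}

\begin{rem}
For the quiver with two loops, the proof shows that
\[
H^{>0}\bigl(\GL(20)\times^P(\gu\oplus\gu),\cO\bigr)\ne0
\]
for the parabolic subgroup $P$ with blocks $(1^7,2,1^7,4)$; compare \cite{VX}.
\end{rem}

\section{Consequences}

\subsection{The classification}

\begin{thm}\label{thm:class}
Conditions {\rm(1)} and {\rm(2)} of Theorem \ref{f:main} are equivalent for every connected quiver. They are equivalent to {\rm(3)} and to {\rm(4)} if the quiver is not exceptional.
\end{thm}

\begin{proof}
Theorem \ref{thm:van} gives (1)$\Rightarrow$(2), and the implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial. If $Q$ is not exceptional, Theorem \ref{thm:nonvan} gives (4)$\Rightarrow$(1). It remains to show that (2) fails for the exceptional quivers. By duality, we may assume that the central vertex is a sink.

Start from the example in \S\ref{ss:tree} built on (a), with $b\colon e\to0$. Let $a$ be the arrow $0\to2$. The map $x_a$ is invertible at the chosen point. By Lemma \ref{lem:crit}, some dominant $\cO(\la)$ has higher cohomology on the open set $\{\det x_a\ne0\}\subset\cZ$. Now reverse $a$, and attach to the reversed arrow the closure of
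\[
\{x^{-1}\mid x\in N_a,\ \det x\ne0\}\subset\Hom(V_2,V_0).
\]
This gives a $P$-stable Schubert datum $Y$ for the exceptional quiver. Inversion identifies $\{\det x_a\ne0\}$ with a principal open subset of $G\times^PY$, over $G/P$. Hence $\cO(\la)$ has higher cohomology on $G\times^PY$, and therefore on $G\times^BY$.
\end{proof}

\begin{rem}
The closure used in this proof is not a linear space. The argument therefore does not decide conditions (3) and (4) for the exceptional quivers. These two quivers are opposite to each other, so the answer is the same for both. By Theorem \ref{thm:nonvan}, both conditions fail for every connected quiver that properly contains one of them.
\end{rem}

\subsection{Schur positivity}

\begin{cor}\label{cor:neg}
If $Q$ is of type $\tyA$ or $\tyAt$, then $H(\Psi;\la)$ is Schur positive for all root ideals $\Psi$ and all $\la\in\Par$. If $Q$ is a tree that is neither exceptional nor of type $\tyA$, then $K^\Psi_{\mu\la}$ has a negative coefficient for some parabolic $\Psi$ and some $\la,\mu\in\Par$.
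\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:van}. Euler characteristics do not depend on the field, so we take $\kk=\mathbb C$ for the second. Let $\cZ=G\times^PN$ be the example of \S\ref{ss:tree}, and consider the morphism
\[
\Pi\colon G\times^P\PP(N)\longrightarrow\PP(R)\times G/P'.
\]
By Remark \ref{rem:generic} and generic smoothness, its general fiber $\Sigma$ is the zero locus in $C$ of the section of $\xi_0^*$ defined by a general $x_b\in R_b$. These sections generate $\xi_0^*$, so $\Sigma$ is empty or a smooth curve. By \eqref{eq:det}, we have $\omega_\Sigma\cong\cO_{\Gr}(1)|_\Sigma$. Put $\sigma:=c_1(\cR^*)$ and $h_j:=c_1(\ell_j^*)$. Since $h_j^2=0$, we find
\[
\deg\omega_\Sigma=\int_C\sigma\prod_{j=1}^7\bigl(c_2(\cR^*)+\sigma h_j\bigr)=\int_{\Gr(2,6)}\sigma^8=14.
\]
Thus $\Pi$ is surjective and $\chi(\Sigma,\cO_\Sigma)=-7$. In other words, the class $\sum_j(-1)^j[\mathbb R^j\Pi_*\cO]$ has rank $-7$.

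Let $\eta$ be a character of $P'$ that is ample on $G/P'$, and put $\mathcal A:=\cO(1)\boxtimes\cO(\eta)$. By the asymptotic Riemann--Roch formula, we have $\chi(\Pi^*\mathcal A^{\otimes k})<0$ for large $k$. This number is the virtual dimension of the part of total degree $k$ in $\sum_j(-1)^jH^j(\cZ,\cO(k\eta))$. Hence some $K^\Psi_{\mu,k\eta}$ has a negative coefficient. Adding the same large multiple of $(1,\dots,1)$ to $\mu$ and $k\eta$ leaves this polynomial unchanged and puts both weights in $\Par$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BMP} J.~Blasiak, J.~Morse, and A.~Pun, Demazure crystals and the Schur positivity of Catalan functions, Invent. Math. 236 (2024), 483--547.
\bibitem{BMPS} J.~Blasiak, J.~Morse, A.~Pun, and D.~Summers, Catalan functions and $k$-Schur positivity, J. Amer. Math. Soc. 32 (2019), 921--963.
\bibitem{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.
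\bibitem{BP00} M.~Brion and P.~Polo, Large Schubert varieties, Represent. Theory 4 (2000), 97--126.
\bibitem{Che10} L.-C.~Chen, \emph{Skew-linked partitions and a representation-theoretic model for $k$-Schur functions}, Ph.D. thesis, University of California, Berkeley, 2010.
\bibitem{FKM} E.~Feigin, A.~Khoroshkin, and Ie.~Makedonskyi, Cauchy identities for staircase matrices, arXiv:2411.03117.
\bibitem{FI} M.~Finkelberg and A.~Ionov, Kostka--Shoji polynomials and Lusztig's convolution diagram, arXiv:1605.05806.
\bibitem{Ful92} W.~Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, Duke Math. J. 65 (1992), 381--420.
\bibitem{Hod26} R.~Hodges, Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations, arXiv:2609.28169.
\bibitem{Hu} Y.~Hu, Higher cohomology vanishing of line bundles on generalized Springer's resolution, arXiv:1704.07947.
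\bibitem{Jan03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Kat23} S.~Kato, A geometric realization of Catalan functions, arXiv:2301.00862.
\bibitem{LW19} A.~C.~L\H{o}rincz and J.~Weyman, Free resolutions of orbit closures of Dynkin quivers, Trans. Amer. Math. Soc. 372 (2019), 2715--2734.
\bibitem{Mat90} O.~Mathieu, Filtrations of $G$-modules, Ann. Sci. \'Ecole Norm. Sup. 23 (1990), 625--644.
\bibitem{OS} D.~Orr and M.~Shimozono, Quiver Hall--Littlewood functions and Kostka--Shoji polynomials, arXiv:1704.05178.
\bibitem{Pan10} D.~I.~Panyushev, Generalised Kostka--Foulkes polynomials and cohomology of line bundles on homogeneous vector bundles, Selecta Math. 16 (2010), 315--342.
\bibitem{Pol89} P.~Polo, Vari\'et\'es de Schubert et excellentes filtrations, Ast\'erisque 173--174 (1989), 281--311.
\bibitem{Rei08} M.~Reineke, Framed quiver moduli, cohomology, and quantum groups, J. Algebra 320 (2008), 94--115.
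\bibitem{Tel00} C.~Teleman, The quantization conjecture revisited, Ann. of Math. 152 (2000), 1--43.
\bibitem{vdK89} W.~van der Kallen, Longest weight vectors and excellent filtrations, Math. Z. 201 (1989), 19--31.
\bibitem{vdK93} W.~van der Kallen, \emph{Lectures on Frobenius splittings and $B$-modules}, Tata Institute of Fundamental Research, 1993.
\bibitem{VX} K.~Vilonen and T.~Xue, The null-cone and cohomology of vector bundles on flag varieties, arXiv:1505.07619.
\end{thebibliography}}

\end{document}
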